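\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Chaos in the border-collision normal form: A cone test that is necessary and sufficient at almost every parameter point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

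\begin{abstract}
Invariant expanding cones provide finite proofs that a piecewise-linear map has positive Lyapunov exponents. The known tests of this kind for the two-dimensional border-collision normal form are sufficient conditions, so nothing is learnt when they fail. In this paper we give a test and prove its converse. For almost every orientation-preserving map in the family, the test succeeds on a compact set if and only if every orbit that stays in the set has a positive Lyapunov exponent. The lower bounds it produces then converge to the optimal one. Consequently, outside a null set of parameters, pointwise positivity of the exponent is automatically uniform and robust. No contraction of area is assumed, so the result covers the rotational regime in which one piece of the map contracts area and the other expands it. An example shows that the null set cannot be omitted.
\end{abstract}

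\section{Introduction}
\label{sec:intro}

When a fixed point of a piecewise-smooth map runs into a switching manifold, the nearby dynamics is approximated by a continuous map with two affine pieces. In the plane this leads to the border-collision normal form of Nusse and Yorke \cite{NuYo92},
\begin{equation}
f(x,y) = \begin{cases}
A_L (x,y)^T + (1,0)^T, & x \le 0, \\
A_R (x,y)^T + (1,0)^T, & x \ge 0,
\end{cases}
\qquad
A_s = \begin{bmatrix} \tau_s & 1 \\ -\delta_s & 0 \end{bmatrix}.
\label{eq:f}
\end{equation}
We consider all parameter points $\xi = (\tau_L,\delta_L,\tau_R,\delta_R)$ with
\begin{equation}
\tau_L, \tau_R \in \R, \qquad \delta_L, \delta_R > 0,
\label{eq:params}
\end{equation}
which are those for which $f$ is an orientation-preserving homeomorphism. The proofs are unchanged if the constant term is $(\mu,0)^T$ with $\mu \ne 0$.

Banerjee, Yorke and Grebogi \cite{BaYo98} observed that \eqref{eq:f} can be chaotic throughout open sets of parameters. Proofs of such {\em robust chaos} go back to the work of Misiurewicz on the Lozi map \cite{Mi80}, and combine a trapping region with an invariant expanding cone. This has been done for the two matrices of \eqref{eq:f} \cite{GlSi21}, for products of them \cite{Si20e}, for other signs of the determinants \cite{GhMc23}, and in higher dimensions \cite{GhSi24}. The work closest to ours is that of Glendinning and Simpson \cite{GlSi21b}. Assuming \eqref{eq:params} and $\tau_L > 0$, they give an algorithm that looks for a forward invariant quadrilateral and a single cone for a first return map. If it succeeds, all orbits from the quadrilateral that miss the switching manifold have a positive Lyapunov exponent \cite[Theorem 10.2]{GlSi21b}. In their computations, made with $(\delta_L,\delta_R) = (0.2,2)$, the algorithm gives no verdict on part of the region where simulations indicate chaos. They leave open how its conditions are related to the dynamics.

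Our purpose is to replace this implication by an equivalence. For a compact set $K$ we define a sequence of numbers $\chi_N$, each found by a finite computation when $K$ is polygonal. Each $\chi_N$ is a lower bound for the Lyapunov exponent of all orbits that stay in $K$. The main result, Theorem \ref{th:main}, is that for almost every $\xi$, and for all $K$ at once,
\[
\begin{gathered}
\text{$\chi_N > 0$ for some $N$} \\
\Updownarrow \\
\text{all orbits that stay in $K$ have a positive Lyapunov exponent,}
\end{gathered}
\]
and that in this case $\chi_N$ converges to the least exponent. More precisely, call $(\delta_L,\delta_R)$ {\em resonant} if $\delta_L^a \delta_R^b = 1$ for some positive integers $a$ and $b$. The result holds for almost every $(\tau_L,\tau_R)$ in each non-resonant slice, including the slice $(0.2,2)$. No such converse holds for matrix cocycles in general: there may be no invariant cones even when all ergodic measures have the same positive exponent \cite{Bo24}.

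The obstruction to cones is a tangent vector that, once changes of area are factored out, is bounded in both directions of time. We show that for almost every $\xi$ such a vector forces an invariant measure whose entropy is at least half the gap between its Lyapunov exponents. For a planar homeomorphism a gap cannot support more entropy than this, and we show that the extreme case forces resonance.

Several ingredients come from earlier work. Hyperbolicity has been verified with cones on a transition graph by Hruska \cite{Hr06} and Wilczak \cite{Wi10}, and by excluding bounded tangent vectors by Arai \cite{Ar07}. The latter criterion goes back to Sacker and Sell \cite{SaSe74}. Lemma \ref{le:wegner} is a version of an estimate of Avila, Damanik and Zhang \cite[\S3.4]{AvDa14}, who applied it to Schr\"odinger operators with polynomially many words. Here there are exponentially many. The straight stable and unstable segments in \S\ref{sec:rigidity}, and the entropy bounds there, are due to Buzzi \cite{Bu09}. Our treatment of the case of equality adapts ideas of Ledrappier \cite{Le84} and the Hopf argument.

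The paper proceeds as follows. In \S\ref{sec:measures} we fix notation and collect facts about invariant measures, and in \S\ref{sec:graph} we define $\chi_N$ and show that it is a robust lower bound. In \S\ref{sec:hills} and \S\ref{sec:entropy} we relate bounded tangent vectors to entropy, and in \S\ref{sec:rigidity} we treat the extreme case. These results yield invariant cones in \S\ref{sec:cones} and the main theorem in \S\ref{sec:algorithm}. An exceptional parameter point is given in \S\ref{sec:example}, and \S\ref{sec:conc} describes what remains open.

\section{Itineraries and invariant measures}
\label{sec:measures}

Let $\Pi_L$ and $\Pi_R$ be the closed left and right half-planes, let $\Sigma$ be their common boundary, and let $f_L$ and $f_R$ be the affine pieces of $f$. For a word $w = s_0 \cdots s_{n-1}$ in the symbols $L$ and $R$ we write $|w| = n$ and
\[
f_w = f_{s_{n-1}} \circ \cdots \circ f_{s_0}, \qquad
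A_w = A_{s_{n-1}} \cdots A_{s_0}, \qquad
B_w = \frac{A_w}{\sqrt{\det A_w}}.
\]
A {\em factor} of a word or sequence is a block of consecutive symbols. An {\em itinerary} of $z$ is a sequence $(s_k)$ with $f^k(z) \in \Pi_{s_k}$ for all $k$. If the orbit of $z$ misses $\Sigma$, the itinerary is unique and $\rD f^n(z) = A_{s_0 \cdots s_{n-1}}$. Given a compact set $K \subset \R^2$, the word $w$ is {\em admissible} if some $z$ has $f^k(z) \in K \cap \Pi_{s_k}$ for $0 \le k < n$.

A {\em trace line} is a line in parameter space on which $\delta_L$, $\delta_R$ and $\tau_L - \tau_R$ are constant. We use $t = \tau_R$ as its coordinate. Invariant measures are always probability measures.

\begin{lemma}
There is a Borel set $\cN_1$, meeting each trace line in a countable set, such that if $\xi \notin \cN_1$ then $\nu(\Sigma) = 0$ for every $f$-invariant measure $\nu$.
\label{le:Sigma}
\end{lemma}

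\begin{proof}
On a trace line, the $(1,2)$-entry of $A_w$ and $\det(I - A_w)$ are polynomials in $t$ of degrees $|w|-1$ and $|w|$. The first coordinates of the cycle through the fixed point of $f_w$ are rational functions of $t$, and satisfy
\[
x_{k+1} = \tau_{s_k} x_k - \delta_{s_{k-1}} x_{k-1} + 1,
\]
with indices modulo $|w|$. For large $t$ this gives $\max_k |x_k| = O(1/t)$, and then $\tau_{s_0} x_0 = -1 + O(1/t)$. So $x_0$ is not identically zero. Let $\cN_1$ be the set where one of these two polynomials, or $x_0$, vanishes for some $w$.

Suppose $\xi \notin \cN_1$ and $\nu(\Sigma) > 0$. By Poincar\'e recurrence, $\Sigma \cap f_w^{-1}(\Sigma)$ has positive measure for some $w$. This set is a single point because the $(1,2)$-entry of $A_w$ is nonzero. An atom of $\nu$ is periodic, but no periodic orbit meets $\Sigma$.
\end{proof}

Let $\nu$ be ergodic with compact support and $\nu(\Sigma) = 0$. We write $\lambda_1(\nu) \ge \lambda_2(\nu)$ for its Lyapunov exponents and $h(\nu)$ for the entropy of its itinerary process. The top exponent of the normalised matrices $B_w$ is
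\[
\gamma(\nu) = \tfrac12 \big( \lambda_1(\nu) - \lambda_2(\nu) \big).
\]
These numbers depend only on the law of the itinerary, so we also use them for ergodic measures of the shift $\sigma$ on $\{L,R\}^{\mathbb Z}$.

\begin{lemma}
Let $\xi \notin \cN_1$. Any ergodic measure of $\sigma$ that is carried by sequences with all factors admissible is the law of the itinerary for an ergodic measure of $f$ in $K$.
\label{le:lift}
\end{lemma}

\begin{proof}
By compactness each such sequence is an itinerary of a full orbit in $K$. The pairs $(z,s)$, with $s$ an itinerary of a full orbit in $K$ through $z$, form a compact set. So the measure lifts to an ergodic measure on these pairs. Its first marginal gives no mass to $\Sigma$, hence $z$ determines $s$ almost surely.
\end{proof}

\begin{lemma}
If $\lambda_1(\nu) < 0$ or $\lambda_2(\nu) > 0$, then $\nu$ is carried by a periodic orbit.
\label{le:periodic}
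\end{lemma}

\begin{proof}
Suppose $\lambda_1 < 0$; in the other case use $f^{-1}$. Choose $m$ with $\int \ln \| \rD f^m \| \,d\nu < 0$. Let $\Lambda_r(z)$ be the Lipschitz constant of $f^m$ on the closed disc of radius $r$ about $z$. For almost every $z$ it equals $\| \rD f^m(z) \|$ when $r$ is small. By dominated convergence, $\int \ln \Lambda_r \,d\nu < 0$ for some $r$.

So there is a $\nu$-generic point $z$, recurrent under $f^m$, for which the products $\prod_{k<n} \Lambda_r(f^{mk}(z))$ tend to zero. Let $c \ge 1$ bound these products. By induction on $n$, they bound the Lipschitz constants of $f^{mn}$ on the disc of radius $r/c$ about $z$. By recurrence some $f^{mn}$ is a contraction of this disc into itself. Thus the orbit of $z$ converges to a periodic orbit, which must carry $\nu$.
\end{proof}

\section{A graph of words and its cones}
\label{sec:graph}

Fix a compact set $K$ and $N \ge 1$. Let $G_N$ be the directed graph whose vertices are the words of length $N$, with an edge $u \to w$ when $uw$ is admissible. By a {\em component} we mean a strongly connected component that contains an edge. To a vertex $u$ we attach the cone of vectors that were not shortened by $B_u$,
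\[
C_u = \left\{ v \in \R^2 \,\big|\, \| B_u^{-1} v \| \le \| v \| \right\}.
\]
It contains nonzero vectors because $\det B_u = 1$.

\begin{definition}
A component $\cC$ satisfies the {\em cone condition} if $\| B_w v \| > 1$ for every edge $u \to w$ in $\cC$ and every unit vector $v \in C_u$. In this case let $\beta(\cC)$ be the minimum of $\| A_w v \|$ over the same edges and vectors. Otherwise let $\beta(\cC) = 0$. Put $\alpha(\cC) = \min_{u \in \cC} \sqrt{\det A_u}$ and
\[
\chi_N = \frac1N \min_{\cC} \, \ln \max \big[ \alpha(\cC), \beta(\cC) \big],
\]
with $\chi_N = \infty$ if there are no components.
\end{definition}

If $K$ is a finite union of convex polygons, admissibility is decided by linear inequalities in two unknowns. The cone condition and $\beta(\cC)$ involve only pairs of quadratic forms in two variables.

\begin{proposition}
For any $\xi$, every itinerary of every forward orbit that stays in $K$ satisfies
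\begin{equation}
\liminf_{n \to \infty} \frac1n \ln \| A_{s_0 \cdots s_{n-1}} \| \ge \chi
\label{eq:liminf}
\end{equation}
with $\chi = \chi_N$. Moreover $\chi_N$ is a lower semicontinuous function of $\xi$.
\label{pr:sound}
\end{proposition}

\begin{proof}
Cut the itinerary into words of length $N$. These form a path in $G_N$, which eventually stays in one component $\cC$. Since $\|A\| \ge \sqrt{\det A}$, we have \eqref{eq:liminf} with $\chi = \frac1N \ln \alpha(\cC)$. Now suppose the cone condition holds. If $u \to w$ is an edge in $\cC$ and $v \in C_u$, then
\[
\| B_w^{-1}(B_w v) \| = \|v\| \le \| B_w v \|,
\]
so $A_w v \in C_w$. Also $\| A_w v \| \ge \beta(\cC) \|v\|$. Following one vector along the path gives \eqref{eq:liminf} with $\chi = \frac1N \ln \beta(\cC)$.

By compactness of $K$, a word that is inadmissible at $\xi$ is inadmissible nearby. So each component at a nearby parameter point is a subgraph of a component at $\xi$. The pairs $(\xi,v)$ with $v$ a unit vector in $C_u$ form a closed set. Hence the cone condition persists, and neither $\alpha$ nor $\beta$ can jump down.
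\end{proof}

For any matrix $A$, the unit vectors with $\|Av\| \le \eta \|A\|$ have angular measure $O(\eta)$. By the Borel--Cantelli lemma, \eqref{eq:liminf} therefore also holds for the growth of almost every individual tangent vector.

\section{Tangent vectors that grow and then decay}
\label{sec:hills}

In this section we fix a trace line and an interval $J = [i,i+1)$ of values of $t$, with $i \in \mathbb Z$. Let $c_0$ bound $\ln \| B_L^{\pm1} \|$ and $\ln \| B_R^{\pm1} \|$ on $J' = [i-1,i+2]$.

\begin{definition}
A {\em solution} along a word or sequence is a list of nonzero vectors with $v_{k+1} = B_{s_k} v_k$. Its {\em profile} is $\rho_k = \ln \| v_k \|$, and its {\em height} on an interval $[a,b]$ is
\[
\max_{a \le k \le b} \rho_k - \max[\rho_a,\rho_b].
\]
A word $w$ is an {\em $H$-hill} at $t$ if some solution along $w$ has height at least $H$ on $[0,|w|]$.
\end{definition}

\begin{lemma}
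There is $c_1$ such that the following holds for all $H \ge c_1$. If $w$ is an $H$-hill at some $t \in J$, then $|w| \ge H/c_1$, and the set of all such $t$ is covered by $c_1 |w|$ intervals of length $e^{-2H}$.
\label{le:wegner}
\end{lemma}

\begin{proof}
Let $n = |w|$ and let the profile be maximal at $l$. Then $n \ge l \ge H/c_0$, and we may assume $l \ge 2$. Put $P = B_{s_0 \cdots s_{l-1}}$ and $Q = B_{s_l \cdots s_{n-1}}$. Both $P$ and $Q^{-1}$ have norm at least $e^H$. So there are standard basis vectors ${\bf e}, {\bf e}'$ such that $p = P{\bf e}$ and $q = Q^{-1} {\bf e}'$ have length at least $e^H/2$. Writing $\wedge$ for the determinant of two vectors,
\[
| p \wedge v_l | = | {\bf e} \wedge v_0 | \le e^{-H} \| v_l \|,
\]
and likewise for $q$. Hence the angle $\theta = \arg p - \arg q$ satisfies $|\sin \theta| \le 4 e^{-2H}$.

Now vary $t$, keeping $l$, ${\bf e}$ and ${\bf e}'$ fixed. If $u_k = (x_k,y_k)$ is a solution that depends smoothly on $t$, then
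\[
\dot u_{k+1} = B_{s_k} \dot u_k + \delta_{s_k}^{-1/2} (x_k,0), \qquad y_{k+1} = -\delta_{s_k}^{1/2} x_k,
\]
and therefore
\[
u_{k+1} \wedge \dot u_{k+1} = u_k \wedge \dot u_k + x_k^2 .
\]
For the solution with $u_n = {\bf e}'$ this gives $q \wedge \dot q \le 0$. For the solution with $u_0 = {\bf e}$ it gives $p \wedge \dot p \ge x_{l-1}^2 + x_{l-2}^2$, and $p$ is a linear function of $(x_{l-1},x_{l-2})$ with bounded coefficients. So on $J'$ the derivative $\dot\theta$ has a positive lower bound that does not depend on $w$ or $l$.

It follows that, when $H$ is large, the original value of $t$ is within a constant times $e^{-2H}$ of a zero of $p \wedge q = B_w {\bf e} \wedge {\bf e}'$. This is a polynomial in $t$ of degree at most $n$, and it is nonzero because $\theta$ is not constant. The four choices of $({\bf e},{\bf e}')$ give at most $4n$ zeros.
\end{proof}

A hill can contain many smaller hills, and we will need to account for all of them. Call a profile $\rho_0,\ldots,\rho_n$ an {\em arch} if $\rho_k > \max[\rho_0,\rho_n]$ for $0<k<n$, and $|\rho_0 - \rho_n| \le c_0$. Given $\ee, H_0 > 0$, put $H_j = (1+\ee)^j H_0$. Partitions of $[0,n]$ are into intervals with integer endpoints.

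\begin{lemma}
Consider an arch whose height lies in $[H_d,H_{d+1})$, where $d \ge 0$, and a partition $\cQ$ of $[0,n]$ into $M$ pieces. There are successively coarser partitions $\cQ_0,\ldots,\cQ_d$, with $M \ge n_0 \ge \cdots \ge n_d$ pieces, such that every piece of $\cQ_j$ has height at least $H_j$ and
\begin{equation}
\sum_{[a,b] \in \cQ} | \rho_b - \rho_a | \le 2 H_1 M + c_0 + 2(1+\ee) \sum_{j=1}^d n_j (H_j - H_{j-1}).
\label{eq:merge}
\end{equation}
\label{le:merge}
\end{lemma}

\begin{proof}
The left-hand side is at most
\[
V(\cQ) = \sum_{[a,b] \in \cQ} \Big( 2 \max_{[a,b]} \rho - \rho_a - \rho_b \Big).
\]
We merge pieces in stages $j = 0,\ldots,d+1$. At stage $j$, while there are two or more pieces and one of them has height less than $H_j$, we delete an endpoint of that piece at which $\rho$ is highest. For an arch this endpoint is neither $0$ nor $n$. If it is $b$, and the two adjacent pieces have maxima $m_1$ and $m_2$, then $V$ decreases by $2 \min[m_1,m_2] - 2\rho_b < 2H_j$.

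Let $\cQ_j$ be the result of stage $j$. For $j \le d$ its pieces have height at least $H_j$. No piece is higher than the whole arch, so stage $d+1$ ends with one piece, for which $V < 2H_{d+1} + c_0$. With $n_{d+1} = 0$ we obtain
\begin{align*}
V(\cQ) &\le 2H_0 (M - n_0) + 2\sum_{j=1}^{d+1} H_j (n_{j-1} - n_j) + c_0 \\
&\le 2H_1 M + 2 \sum_{j=1}^d n_j (H_{j+1} - H_j) + c_0 ,
\end{align*}
which is \eqref{eq:merge}.
\end{proof}

\section{Bounded solutions require entropy}
\label{sec:entropy}

A {\em subshift} is a closed $\sigma$-invariant subset of $\{L,R\}^{\mathbb Z}$. It has a {\em bounded solution} if, along one of its sequences, some solution has $\sup_{k \in \mathbb Z} \|v_k\| < \infty$. The exceptional set in the next result does not depend on the subshift. This matters because the admissible words change with $\xi$.

\begin{proposition}
There is a Borel set $\cN_2$, meeting each trace line in a null set, such that if $\xi \notin \cN_2$ then every subshift with a bounded solution carries an ergodic measure with $\gamma \le h$.
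\label{pr:entropy}
\end{proposition}

We first describe a limiting procedure that is used again in \S\ref{sec:cones}. Take solutions along words whose lengths tend to infinity, and extend each word to a two-sided sequence $s$. Average the point masses at $(\sigma^k s,[v_k]) \in \{L,R\}^{\mathbb Z} \times \mathbb{RP}^1$ over the length of the word. We call a subsequential limit $\hat\nu$ of these averages a {\em limit measure}. It is invariant under $(s,[v]) \mapsto (\sigma s,[B_{s_0}v])$. Its first marginal $\nu$ is carried by sequences whose factors all occur in the given words. Put
\[
\psi_m(s,[v]) = \ln \frac{\| B_{s_0 \cdots s_{m-1}} v \|}{\|v\|}, \qquad
\gamma(s) = \lim_{m \to \infty} \frac1m \ln \| B_{s_0 \cdots s_{m-1}} \|.
\]
By Oseledets' theorem,
\begin{equation}
\tfrac1m \psi_m(s,[v]) \to \pm \gamma(s) \qquad \text{$\hat\nu$-almost everywhere}.
\label{eq:oseledets}
\end{equation}

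\begin{proof}[Proof of Proposition \ref{pr:entropy}]
Fix a trace line and an interval $J$ as in \S\ref{sec:hills}.

\medskip\noindent{\em Step 1: Weights.}
Choose a rational $\ee > 0$, an integer $r \ge 1$, and positive rational transition probabilities $\pi(s_r \,|\, s_0 \cdots s_{r-1})$. There are countably many such choices. Let $q(w)$ be the probability of $w$ when the first $r$ symbols are uniform and the rest are generated by $\pi$. Then
\begin{equation}
\sum_{|w| = n} q(w) = 1, \qquad q(u_1 \cdots u_M) \le 2^{rM} q(u_1) \cdots q(u_M).
\label{eq:q}
\end{equation}
Take an integer $H_0 \ge 1$, and put $H_j = (1+\ee)^j H_0$ and $\ee_j = \frac{\ee}{j(j+1)}$. The {\em windows} of level $j$ are the half-open dyadic subintervals of $J$ with length in $\big( \frac12 e^{-2H_j}, e^{-2H_j} \big]$. Each window $I$ of level $j \ge 1$ lies in one window $I^-$ of level $j-1$.

We define weights of nonempty words by recursion. At level $0$ let $W_0^I(w) = q(w) e^{-\ee |w|}$ if $w$ is an $H_0$-hill at some $t \in J$. At level $j \ge 1$ let
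\begin{equation}
W_j^I(w) = e^{2(H_j - H_{j-1}) - \ee_j |w|} \sum_{w = u_1 \cdots u_k} \; \prod_{i=1}^k W_{j-1}^{I^-}(u_i)
\label{eq:W}
\end{equation}
if $w$ is an $H_j$-hill at some $t \in I$. The sum is over all ways of cutting $w$ into $k \ge 1$ words. All other weights are zero. Let $Z_j(I) = \sum_w W_j^I(w)$.

\medskip\noindent{\em Step 2: The weights are usually small.}
For large $H_0$, Lemma \ref{le:wegner} gives $Z_0 \le \sum_{n \ge H_0/c_1} e^{-\ee n} \le \frac12$. Suppose $Z_{j-1}(I^-) \le \frac12$. Then the sum in \eqref{eq:W}, summed again over all $w$, is at most $\sum_{k \ge 1} 2^{-k} = 1$. By Lemma \ref{le:wegner}, a word $w$ has nonzero weight in at most $3c_1|w|$ windows of level $j$, and in none unless $|w| \ge H_j/c_1$. Also $|I| e^{2(H_j - H_{j-1})} \le 2|I^-|$. Using $x^2 e^{-x} \le 1$ for $x \ge 0$, we get
\[
\sum_{I \subseteq I^-} |I| Z_j(I) \le 2 |I^-| \sup_{n \ge H_j/c_1} 3c_1 n e^{-\ee_j n} \le \frac{6c_1^2}{\ee_j^2 H_j} |I^-| .
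\]
Apply Markov's inequality at the first level where $Z_j > \frac12$. The values $t \in J$ that lie in some window with $Z_j > \frac12$ then have measure at most
\[
\frac{12 c_1^2}{H_0} \sum_{j \ge 1} \frac{1}{\ee_j^2 (1+\ee)^j},
\]
which tends to zero as $H_0 \to \infty$. So almost every $t$ has the following property: for each $\ee$ and $\pi$ there is $H_0$ such that $Z_j \le \frac12$ on all windows containing $t$. Let $\cN_2$ be the set of parameter points without this property. It is Borel because, for fixed $w$, $H$ and $I$, being an $H$-hill at some $t \in I$ is a semialgebraic condition on the other parameters.

\medskip\noindent{\em Step 3: An inequality for arches.}
Fix $\xi \notin \cN_2$, $\ee$, $\pi$, and a corresponding $H_0$. Use the windows containing $t$, so all weights are at most $1$. Consider an arch of height at least $H_0$ along a word $w$ of length $n$, and the partitions of Lemma \ref{le:merge}. We identify pieces with factors of $w$. The pieces of $\cQ_j$ are $H_j$-hills at $t$. Keeping one term of \eqref{eq:W} at each level, and using $\sum_{j \ge 1} \ee_j = \ee$, we obtain
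\[
1 \ge \prod_{u \in \cQ_d} W_d(u) \ge
\exp \Big( 2 \sum_{j=1}^d n_j (H_j - H_{j-1}) - 2\ee n \Big) \prod_{u \in \cQ_0} q(u).
\]
By \eqref{eq:merge} and \eqref{eq:q}, every partition $\cQ$ into $M$ pieces therefore satisfies
\begin{equation}
\sum_{[a,b] \in \cQ} |\rho_b - \rho_a| \le (1+\ee) \big( -\ln q(w) + 2 \ee n \big) + c_2 M,
\label{eq:arch}
\end{equation}
where $c_2$ does not depend on the arch or on $\cQ$.

\medskip\noindent{\em Step 4: Passage to the limit.}
Let $\rho$ be the profile of a bounded solution. Suppose first that $\rho$ is bounded below on a half-line, and take a limit measure of intervals in that half-line. The functions $\psi_m$ are uniformly bounded on its support, so $\int \gamma \,d\nu = 0$ by \eqref{eq:oseledets}.

Otherwise, for $T > 0$, let $a<0<b$ be the times nearest to $0$ at which $\rho < \rho_0 - T$. On $[a,b]$ the profile is an arch of height greater than $T$. Let $\hat\nu$ be a limit measure of these arches as $T \to \infty$. Fix $\ee$, $\pi$ and $m$. Apply \eqref{eq:arch} to the $m$ partitions whose interior cut points form a residue class modulo $m$; each has at most $n/m + 2$ pieces. Adding these inequalities, dividing by $mn$, and taking the limit gives
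\[
\frac1m \int |\psi_m| \,d\hat\nu \le
(1+\ee) \Big( -\int \ln \pi(s_r \,|\, s_0 \cdots s_{r-1}) \,d\nu + 2\ee \Big) + \frac{c_2}{m}.
\]
Let $m \to \infty$ and use \eqref{eq:oseledets}. The infimum of $-\int \ln \pi \,d\nu$ over all $r$ and $\pi$ is the entropy $h(\nu)$, and $\ee$ is arbitrary. So in both cases $\int \gamma \,d\nu \le h(\nu)$. Entropy is the average of the entropies of the ergodic components, so one of these components has $\gamma \le h$.
\end{proof}

\section{Extreme entropy implies resonance}
\label{sec:rigidity}

If $\delta_L < 1 < \delta_R$, the contraction and expansion of area along an orbit can balance, and then the usual entropy bounds permit $h = \gamma > 0$. Here we show that this requires an arithmetic relation between the determinants.

\begin{proposition}
Let $\nu$ be an ergodic measure of $f$ with compact support and $\nu(\Sigma) = 0$. If $h(\nu) \ge \gamma(\nu) > 0$, then $\nu$ is absolutely continuous with respect to area and $(\delta_L,\delta_R)$ is resonant.
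\label{pr:rigid}
\end{proposition}

\begin{proof}
Let $E^u$ and $E^s$ be the Oseledets directions for $\lambda_1$ and $\lambda_2$, and let $D$ be a closed disc containing the support of $\nu$. For a typical point $z$ with itinerary $s$, call $(s_k)_{k<0}$ its {\em past} and $(s_k)_{k \ge 0}$ its {\em future}. Put
\begin{align*}
W^u(z) &= \left\{ z' \in D \,\big|\, f^k(z') \in D \cap \Pi_{s_k} \text{ for all } k < 0 \right\}, \\
W^s(z) &= \left\{ z' \in D \,\big|\, f^k(z') \in D \cap \Pi_{s_k} \text{ for all } k \ge 0 \right\}.
\end{align*}
These are compact convex sets containing $z$. The first depends only on the past and the second only on the future.

\medskip\noindent{\em Step 1: Entropy bounds.}
Suppose $\lambda_2 < 0$. For $z' \in W^u(z)$ the vectors $\rD f^k(z)(z'-z)$ are bounded as $k \to -\infty$. So $W^u(z)$ is a segment parallel to $E^u$, of length $\ell(z)$ say. We have
\[
W^u(f(z)) = D \cap f \big( W^u(z) \cap \Pi_{s_0} \big),
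\]
so the set $\{ \ell = 0 \}$ is forward invariant. If it had full measure, the past would determine $z$, giving $h = 0$. Thus $\ell > 0$ almost everywhere.

For $a \in \{L,R\}$ let $g(a|z)$ be the proportion of $W^u(z)$ that lies in $\Pi_a \cap f^{-1}(D)$. This depends only on the past, and $g(L|z) + g(R|z) \le 1$ because $z \notin \Sigma$. Moreover
\[
\ln g(s_0|z) + \ln \big\| \rD f(z)|_{E^u} \big\| = \ln \ell(f(z)) - \ln \ell(z).
\]
The right-hand side is a coboundary that is bounded above. Its integral is zero by the ergodic theorem and recurrence. Since $h$ is the conditional entropy of $s_0$ given the past, Jensen's inequality gives
\[
h \le -\int \ln g(s_0|z) \,d\nu = \lambda_1,
\]
with equality only if $g$ is the conditional law of $s_0$ given the past.

If $\lambda_1 > 0$, the same argument applied to $f^{-1}$, $W^s$ and the line $f(\Sigma)$ gives $h \le -\lambda_2$. At least one of the two hypotheses holds because $\lambda_1 > \lambda_2$, and since $h > 0$ each conclusion implies the other hypothesis. Therefore
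\[
\gamma \le h \le \min[\lambda_1,-\lambda_2] \le \gamma,
\]
and $h = \lambda_1 = -\lambda_2$.

\medskip\noindent{\em Step 2: Conditional measures.}
By the case of equality, the conditional probability of $s_0 \cdots s_{n-1}$ given the past is $\prod_{k<n} g(s_k|f^k(z))$. This is the proportion of $W^u(z)$ occupied by the subsegment $f^{-n}\big(W^u(f^n(z))\big)$, which contains $z$. For different words of positive conditional probability these subsegments share at most an endpoint. Their lengths tend to zero almost surely because $\lambda_1 > 0$. So, given the past, $z$ is uniformly distributed on $W^u(z)$. Likewise, given the future, $z$ is uniformly distributed on $W^s(z)$.

Choose $z'$ uniformly on $W^u(z)$, then choose $z''$ uniformly on $W^s(z')$, and let $P_z$ be the law of $z''$. If $z$ has law $\nu$, then so do $z'$ and $z''$. That is, $\nu = \int P_z \,d\nu(z)$.

\medskip\noindent{\em Step 3: Absolute continuity.}
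Fix a typical $z$. By Step 2, almost every $z' \in W^u(z)$ has an orbit that misses $\Sigma$, and lies in the relative interior of a segment $W^s(z')$ transverse to $W^u(z)$. By transversality, two distinct such points have different futures. At a time $k$ when their symbols differ, $f^k$ maps the relative interiors of their stable segments into opposite open half-planes. So these relative interiors are disjoint.

Take affine coordinates in which $W^u(z)$ lies on the first axis, and write the open stable segment through $(x,0)$ as
\[
\left\{ (x + y\,a(x), y) \,\big|\, b_-(x) < y < b_+(x) \right\}, \qquad b_-(x) < 0 < b_+(x).
\]
Let $0<y<y'$. On the set $\{ b_+ > y' \}$ the map $x \mapsto x + y' a(x)$ is increasing, because the segments do not cross. The map $x \mapsto x + y\,a(x)$ is a convex combination of this map and the identity. It therefore multiplies distances by at least $1 - y/y'$, so preimages of null sets are null. Letting $y'$ run through the rationals gives the same conclusion on $\{ b_+ > y \}$, and negative $y$ is treated in the same way.

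By Fubini's theorem, a set of zero area thus meets almost every one of the stable segments in a set of zero length. So $P_z$ is absolutely continuous, and hence so is $\nu$. Its density satisfies
\begin{equation}
\phi(f(z)) \, \delta_{s_0} = \phi(z).
\label{eq:density}
\end{equation}

\medskip\noindent{\em Step 4: Resonance.}
Let $\omega = \nu(\Pi_L)$, which lies in $(0,1)$ because $h>0$. The identity $\lambda_1 + \lambda_2 = 0$ reads
\begin{equation}
\omega \ln \delta_L + (1-\omega) \ln \delta_R = 0.
\label{eq:omega}
\end{equation}
If $\delta_L = \delta_R$, both equal $1$ and we are done. Otherwise it suffices to show that $\omega$ is rational. Put
\[
\Phi = \exp \left( \frac{2\pi {\rm i} \ln \phi}{\ln \delta_R - \ln \delta_L} \right).
\]
By \eqref{eq:density} and \eqref{eq:omega}, $\Phi \circ f = e^{-2\pi {\rm i} \omega} \Phi$.

Since $W^u(z) \cap W^s(z) = \{z\}$, the itinerary determines the point. So $\Phi$ can be approximated in $L^2(\nu)$ by functions of finitely many symbols. Composing with a large positive or negative power of $f$, and multiplying by a constant, gives equally good approximations by functions of the future or of the past. Hence $\Phi$ agrees almost everywhere with a function of the past, and also with a function of the future.

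It follows that $\Phi(z'') = \Phi(z') = \Phi(z)$ almost surely. Since $P_z$ is absolutely continuous, the level set of $\Phi$ through almost every $z$ has positive area. Only countably many level sets have positive area, so one of them has positive $\nu$-measure. By recurrence, $e^{-2\pi {\rm i} \omega}$ is a root of unity.
\end{proof}

\section{Existence of invariant cones}
\label{sec:cones}

Let $\cN$ be the union of $\cN_1$, $\cN_2$, and the set of resonant parameter points. By Fubini's theorem, $\cN$ has zero area in each non-resonant $(\tau_L,\tau_R)$-plane and zero volume in $\R^4$. Throughout this section $\xi \notin \cN$, and $K$ is a compact set that carries no ergodic measure with $\lambda_1 = \lambda_2 = 0$.

Call a periodic orbit in $K$ a {\em focus} if $\lambda_1 = \lambda_2$. Foci miss $\Sigma$, each is attracting or repelling, and there are at most countably many. By Lemma \ref{le:periodic} they account for all ergodic measures in $K$ with $\gamma = 0$. We first separate them from the rest of the dynamics.

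\begin{lemma}
For each focus $O$ there is an integer $k_O$ with the following property. Suppose an admissible word contains a factor of length $k_O$ of the itinerary of $O$. If $O$ is repelling, the whole prefix ending with this factor is a factor of the itinerary of $O$. If $O$ is attracting, the same is true of the whole suffix beginning with this factor.
\label{le:focus}
\end{lemma}

\begin{proof}
Suppose the orbit of $z$ stays in $K$ while following the word $w$ formed by the first $k$ symbols of $P \in O$. Then $f^k(z) - f^k(P) = A_w(z-P)$, and both differences are bounded independently of $k$. If $O$ is repelling then $\| A_w^{-1} \| \to 0$ as $k \to \infty$. So for large $k$ the point $z$ is so near $P$ that its backward orbit has the same symbols as that of $P$. If $O$ is attracting then $\|A_w\| \to 0$, and we argue in the same way with the forward orbit of $f^k(z)$.
\end{proof}

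Call these factors of length $k_O$ the {\em markers} of $O$. Enumerate the foci, and let $\cF_i$ be the set of admissible words that contain no marker of the first $i$ foci.

\begin{lemma}
There are $i$, $p$ and $c_3$ such that, for every solution along a word in $\cF_i$ of any length $n$, and every $0 \le k \le n$,
\begin{equation}
\rho_0 \ge \rho_k + \frac{k}{p} - c_3 \qquad \text{or} \qquad \rho_n \ge \rho_k + \frac{n-k}{p} - c_3 .
\label{eq:V}
\end{equation}
\label{le:V}
\end{lemma}

\begin{proof}
We claim that, for some $p$, every solution along a word in $\cF_p$ of length $2p$ has $\max \rho \ge \rho_p + 1$. If not, centre and normalise the counterexamples and let $p \to \infty$. We obtain a bounded solution for the subshift $X$ of sequences whose factors lie in every $\cF_i$. By Proposition \ref{pr:entropy}, $X$ carries an ergodic measure with $\gamma \le h$. By Lemma \ref{le:lift} it comes from an ergodic measure in $K$. Proposition \ref{pr:rigid} and non-resonance give $\gamma = 0$, so this measure is carried by a focus. But the itinerary of a focus is not in $X$. This proves the claim.

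Take $i = p$. From any index in $[p,n-p]$ we can move by at most $p$ to an index where $\rho$ is larger by at least $1$. Starting at $k$, repeat this until we leave $[p,n-p]$. To leave on the left takes at least $k/p - 1$ moves, and to leave on the right takes at least $(n-k)/p - 1$ moves. We are then within $p$ of the corresponding end of the word. So \eqref{eq:V} holds with $c_3 = 1 + c_0 p$.
\end{proof}

\begin{proposition}
If $K$ carries an invariant measure, then it carries an ergodic measure with $\lambda_1 \le \liminf_{N \to \infty} \chi_N$.
\label{pr:complete}
\end{proposition}

\begin{proof}
Take $i$, $p$ and $c_3$ from Lemma \ref{le:V}. Let $N$ exceed $2c_3p$ and the lengths of the markers of the first $i$ foci. The graph $G_N$ has a component because some orbit stays in $K$. We distinguish two types of component $\cC$.

First suppose $\cC$ has an edge $u \to w$ with $uw \notin \cF_i$. Then $uw$ contains a marker of one of the first $i$ foci, $O$ say. If $O$ is repelling, Lemma \ref{le:focus} shows that $u$ begins with a marker of $O$. By the same lemma every predecessor of $u$ is a factor of the itinerary of $O$, and so also begins with a marker. By strong connectivity, every vertex of $\cC$ is a factor of this itinerary. If $O$ is attracting we reach the same conclusion from the successors of $w$. Since $\lambda_1(O) = \lambda_2(O)$, we have
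\begin{equation}
\tfrac1N \ln \alpha(\cC) \ge \lambda_1(O) - c_4/N,
\label{eq:type1}
\end{equation}
where $c_4$ depends only on the first $i$ foci.

Now suppose $uw \in \cF_i$ for all edges of $\cC$. Take an edge and a unit vector $v \in C_u$, and consider the solution along $uw$ with $v_N = v$. It has $\rho_0 \le \rho_N$. For $N \le k \le 2N$, apply \eqref{eq:V} on $[0,k]$ at the index $N$. The first alternative is impossible, so $\rho_k \ge \rho_N - c_3 \ge \rho_0 - c_3$. Next apply \eqref{eq:V} on $[0,k']$ at the index $k$. The first alternative would give $0 \ge N/p - 2c_3$, which is false. Therefore
\begin{equation}
\rho_{k'} \ge \rho_k + \frac{k'-k}{p} - c_3 \qquad \text{for } N \le k \le k' \le 2N.
\label{eq:rise}
\end{equation}
In particular $\rho_{2N} > \rho_N$, so $\cC$ satisfies the cone condition.

Pass to a subsequence along which $\chi_N$ tends to $\chi_\infty = \liminf \chi_N$, and the component that attains $\chi_N$ is always of the same type. For the first type, \eqref{eq:type1} shows that one of the first $i$ foci has $\lambda_1 \le \chi_\infty$.

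For the second type there are edges $u \to w$ and unit vectors $v \in C_u$ with $\frac1N \ln \|A_w v\| \le \chi_N$. Let $\hat\nu$ be a limit measure of the corresponding solutions along the words $w$. By \eqref{eq:rise}, $\psi_m \ge -c_3$ on its support for all $m$. So the limit in \eqref{eq:oseledets} is $+\gamma(s)$, and
\[
\int \psi_1 \,d\hat\nu = \lim_{m \to \infty} \frac1m \int \psi_m \,d\hat\nu = \int \gamma \,d\nu.
\]
Hence
\[
\chi_\infty \ge \int \big( \psi_1 + \tfrac12 \ln \delta_{s_0} \big) \,d\hat\nu
= \int \big( \gamma + \tfrac12 \ln \delta_{s_0} \big) \,d\nu .
\]
The last integral is the average of $\lambda_1$ over the ergodic components of $\nu$. One of them has $\lambda_1 \le \chi_\infty$, and by Lemma \ref{le:lift} it comes from an ergodic measure in $K$.
\end{proof}

\section{A complete test for chaos}
\label{sec:algorithm}

\begin{algorithm}
Given $\xi$ and $K$, perform the following steps for $N = 1,2,\ldots$.
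\begin{enumerate}
\item Form $G_N$ and find its components.
\item For each component, check the cone condition and evaluate $\alpha$ and $\beta$.
\item If $\chi_N > 0$, output {\sc chaos} and stop.
\end{enumerate}
\label{al:main}
\end{algorithm}

\begin{theorem}
Let $\xi$ satisfy \eqref{eq:params} and lie outside the null set $\cN$. For every compact set $K \subset \R^2$ the following are equivalent.
\begin{enumerate}
\item Algorithm \ref{al:main} outputs {\sc chaos}.
\item There is $\chi > 0$ such that, at all parameter points in a neighbourhood of $\xi$, every itinerary of every forward orbit that stays in $K$ satisfies \eqref{eq:liminf}.
\item Every point $z$ whose forward orbit stays in $K \setminus \Sigma$ satisfies
\[
\limsup_{n \to \infty} \frac1n \ln \| \rD f^n(z) \| > 0.
\]
\item Every ergodic measure in $K$ has $\lambda_1 > 0$.
\end{enumerate}
If these hold, or more generally if $K$ carries no ergodic measure with $\lambda_1 = \lambda_2 = 0$, then
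\begin{equation}
\lim_{N \to \infty} \chi_N = \min \left\{ \lambda_1(\nu) \,\big|\, \text{$\nu$ is an ergodic measure in $K$} \right\},
\label{eq:sharp}
\end{equation}
and this is the largest $\chi$ for which \eqref{eq:liminf} holds at $\xi$ for all orbits that stay in $K$. The implication from (i) to (ii) also holds for $\xi \in \cN$.
\label{th:main}
\end{theorem}

\begin{proof}
If $K$ carries no invariant measure, then no orbit stays in $K$ and long words are inadmissible. In this case (i)--(iv) hold, and both sides of \eqref{eq:sharp} are $\infty$. So assume that $K$ carries an invariant measure.

Proposition \ref{pr:sound} shows that (i) implies (ii) for any $\xi$, and clearly (ii) implies (iii). By Lemma \ref{le:Sigma}, a typical orbit of an ergodic measure $\nu$ in $K$ stays in $K \setminus \Sigma$, and its exponent is $\lambda_1(\nu)$. So (iii) implies (iv). The same orbit shows that any $\chi$ valid in \eqref{eq:liminf}, in particular $\chi_N$, is at most $\lambda_1(\nu)$.

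If no ergodic measure in $K$ has $\lambda_1 = \lambda_2 = 0$, Proposition \ref{pr:complete} now gives \eqref{eq:sharp}, with the minimum attained. The limit is a valid choice of $\chi$ because every $\chi_N$ is. Under (iv) the minimum is positive, which gives (i).
\end{proof}

\begin{remark}
Suppose $\xi \notin \cN$ and the algorithm of \cite{GlSi21b} succeeds, with quadrilateral $\Omega$. Return times to $\Omega$ are bounded, so the closure $K$ of $\bigcup_{n \ge 0} f^n(\Omega)$ is a finite union of polygons. Every invariant measure in $K$ gives positive mass to the points of $\Omega$ whose orbits miss $\Sigma$. Thus \cite[Theorem 10.2]{GlSi21b} gives (iv), and Algorithm \ref{al:main} succeeds too. The same reasoning applies to any other method of proving (iii).
\end{remark}

The set $K$ need not be known in advance. A {\em trapping region} is a nonempty compact set that $f$ maps into its interior. Let $\mathcal R$ be the set of parameter points at which some trapping region satisfies (iii). Let $\mathcal R_0$ be the set of parameter points at which some finite union of dyadic squares is a trapping region and has $\chi_N > 0$ for some $N$. Membership of $\mathcal R_0$ is confirmed by a finite search.

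\begin{corollary}
The set $\mathcal R_0$ is open, and $\mathcal R_0 \subseteq \mathcal R \subseteq \mathcal R_0 \cup \cN$.
\end{corollary}

\begin{proof}
Trapping regions persist under small changes of $\xi$, so openness and the first inclusion follow from Proposition \ref{pr:sound}. Let $K$ be a trapping region satisfying (iii). Let $K'$ be the union of the closed dyadic squares of a given size that meet $f(K)$. If the size is small, then $K' \subseteq K$ and $f(K') \subseteq f(K) \subset {\rm int}(K')$. If $\xi \notin \cN$, Theorem \ref{th:main} applies to $K'$.
\end{proof}

\section{An exceptional parameter point}
\label{sec:example}

Theorem \ref{th:main} does not extend to all points of a non-resonant slice. Take
\[
(\tau_L,\delta_L,\tau_R,\delta_R) = \left( \tfrac94, \tfrac12, -\tfrac34, \tfrac32 \right).
\]
The point $Y = \left( -\frac43, \frac23 \right)$ is a saddle fixed point. Its eigenvalues are $2$ and $\frac14$, with eigenvectors $v^u = \left( 1,-\frac14 \right)$ and $v^s = (1,-2)$. The unstable line passes through $Z = \left( 0,\frac13 \right)$ and $T = \left( \frac43,0 \right)$, and the stable line passes through $V = (0,-2)$. We have $f(Z) = T$, $f(T) = V$, and $f(V) = (-1,0)$, which lies on the segment $VY$. So the boundary $K$ of the triangle $YTV$ is invariant, and all orbits in $K$ converge to $Y$. They all have exponent $\ln 2$, so (iii) and (iv) hold. This is a subsumed homoclinic connection of the kind studied in \cite{Si20}.

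The point $\left( \frac23,\frac16 \right) \in K$ has itinerary $\cdots LLRRLL \cdots$, and $A_R^2 v^u = -\frac34 v^s$. For any $N$, cutting this itinerary into words of length $N$ gives a path in the component $\cC$ of $L^N$. This component has $\alpha(\cC) \le 2^{-N/2}$. The vector $v^u$ lies in $C_{L^N}$, and along the path its images tend to zero. So $\beta(\cC) > 1$ is impossible, and $\chi_N \le 0$ for every $N$.

\section{Discussion}
\label{sec:conc}

For almost every orientation-preserving map of the form \eqref{eq:f}, positivity of the Lyapunov exponent along all orbits in a trapping region has a finite proof, and persists when the parameters are perturbed. If Algorithm \ref{al:main} never stops at such a parameter point, the reason lies in the dynamics. By Theorem \ref{th:main} and Lemma \ref{le:periodic}, $K$ then contains a stable periodic orbit or carries an ergodic measure with $\lambda_1 = 0$.

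We have not proved that the second possibility is confined to a null set of parameters. That would show that almost every map with a trapping region either passes the test or has a stable periodic orbit. It would also allow (iii) to be required only for Lebesgue almost every point of the trapping region. The difficulty is already present for invariant circles with irrational rotation number. There one must control how orbits move with the parameters, whereas Lemma \ref{le:wegner} controls only tangent directions.

Non-resonance was used only through Proposition \ref{pr:rigid}. So for resonant $\xi \notin \cN_1 \cup \cN_2$, Theorem \ref{th:main} still holds whenever the full orbits in $K$ fill a set of zero area. We do not know whether this proviso is needed. For negative determinants the monotonicity in Lemma \ref{le:wegner} is lost, and a different estimate would be required.

Finally, the proof gives no bound on the value of $N$ at which the algorithm stops, and we have not implemented it. It would be of interest to see how large $N$ must be in the parts of the slice $(\delta_L,\delta_R) = (0.2,2)$ that were left undecided in \cite{GlSi21b}.

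\end{document}
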